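\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{{\rm d}}

\title{On Gaiotto's Positivity Conjecture and the Rule of Signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of P.~Etingof's theorem that Gaiotto's positivity conjecture is true in dimension~1, based on the Gauss multiplication formula and Rolle's theorem. His positivity result in higher dimensions follows from the same computation.
\end{abstract}

\section{Introduction}

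Let $V=\mathbb C[z_1,\dots,z_n]$, and let $F_NV\subset V$ consist of the polynomials of degree at most $N$, with $F_{-1}V=0$. Following \cite{E}, call a sesquilinear form $(\,,\,)$ on $V$ \emph{filtered-nondegenerate} if it is nondegenerate on each $F_NV$. For such a form, a homogeneous polynomial $P$ of degree $N$ determines unique elements $\phi_+P,\phi_-P\in P+F_{N-1}V$ with
\[
(\phi_+P,F_{N-1}V)=0,\qquad (F_{N-1}V,\phi_-P)=0.
\]
Extend $\phi_\pm$ to $V$ by linearity and put $\langle P,Q\rangle:=(\phi_+P,\phi_-Q)$. Homogeneous polynomials of distinct degrees are orthogonal under $\langle\,,\,\rangle$.

To a homogeneous polynomial $W\in V$ of degree $d\ge 1$ attach the form
\[
(P,Q)_W:=\frac1{\pi^n}\int_{\mathbb C^n}P(z)\overline{Q(z)}\,\e^{-|z|^2+W(z)-\overline{W(z)}}\,|\dd z|^2,
\]
where $|\dd z|^2$ is Lebesgue measure. The weight oscillates, but D.~Gaiotto's work on boundary conditions for 3d hypermultiplets \cite[Sections 7.6 and 7.7]{G} predicts the following. (We combine the two parts of \cite[Conjecture 1.1]{E}.)

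\begin{Conjecture}\label{c1}
For every $W$, the form $(\,,\,)_W$ is filtered-nondegenerate and the associated form $\langle\,,\,\rangle_W$ is positive definite.
\end{Conjecture}

Its degree zero part concerns a single integral.

\begin{Conjecture}\label{c2}
For every $W$, one has $(1,1)_W>0$.
\end{Conjecture}

P.~Etingof \cite{E} established two cases of these conjectures, and our purpose is to give simpler proofs of both. The main one is the following.

\begin{Theorem}[\cite{E}]\label{t1}
Let $n=1$. Then for all $d$ and $W$, the form $(\,,\,)_W$ is filtered-nondegenerate and $\langle\,,\,\rangle_W$ is positive definite.
\end{Theorem}

The argument of \cite{E} rewrites the Gram determinants as Wronskians of an oscillating integral and finds the Mellin transform of this integral by rotating contours. It then invokes three results on total positivity: Schoenberg's theorem, the preservation of strict total positivity under convolution, and the passage from strict to extended total positivity.

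The proof in Section~\ref{s2} needs none of these steps. It writes the inner products of one polynomial with the monomials as the derivatives of one real function at one point. Orthogonality forces this function to have a zero of order $m$ there, while Rolle's theorem allows it only $m$ positive zeros in all. This gives nondegeneracy and positivity together.

\begin{Theorem}[\cite{E}]\label{t2}
Let $n\le d$. Then $(1,1)_W>0$.
\end{Theorem}

In Section~\ref{s3} we obtain this by expressing $(1,1)_W$ as the integral of a positive function, which replaces the use of Bochner's theorem in \cite{E}.

\begin{Remark}\quad
\begin{itemize}\itemsep=0pt
\item[(1)] From \cite{E} we keep the splitting by degree modulo $d$ and the variable $w=z^d$. Moreover, Lemma~\ref{gauss} is a probabilistic form of the cancellation of gamma factors observed in \cite[Sections 2.2 and 3]{E}. Reading the multiplication formula as an identity of random variables is classical \cite{Go,W}, and T.~Simon \cite{S} used it to study total positivity of stable densities. Lemma~\ref{signs} and its proof are Laguerre's rule of signs for Laplace transforms \cite[Part V, Chapter 1]{PS}, the prototype of the variation diminishing property of totally positive kernels. What we add is formula~\eqref{key} and the count of zeros based on it.
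\item[(2)] For $n=1$ the same form, up to rescaling the monomials, occurs in the work of G.~Felder and J.~Hoppe on quantum minimal surfaces \cite{FH}. They conjecture its nondegeneracy and prove it for $d\le3$. For $d=3$ they use a discrete Painlev\'e equation, following \cite{CDHM,H}.
\end{itemize}
\end{Remark}

\section{Proof of Theorem \ref{t1}}\label{s2}

\subsection{The rule of signs}

For a real analytic function $f\colon(0,\infty)\to\mathbb R$, let $Z(f)\le\infty$ be the number of its zeros, counted with multiplicity. For $a>0$, let $\gamma_a$ denote a positive random variable with density $y^{a-1}\e^{-y}/\Gamma(a)$.

\begin{Lemma}[Laguerre]\label{signs}
If $f\colon(0,\infty)\to\mathbb R$ is bounded and real analytic, then so is $g(s):=\E f(s\gamma_a)$, and $Z(g)\le Z(f)$.
\end{Lemma}

\begin{proof}
Boundedness is clear. We have $g(1/u)=u^aL(u)/\Gamma(a)$, where
\[
L(u):=\int_0^\infty f(y)y^{a-1}\e^{-uy}\,\dd y
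\]
is holomorphic for $\operatorname{Re}u>0$. So $g$ is analytic and $Z(g)=Z(L)$. We may assume that $k:=Z(f)$ is finite. Let $c_1,\dots,c_k$ be the zeros of $f$, listed with multiplicity. Then
\[
(\partial_u+c_1)\cdots(\partial_u+c_k)L(u)=\int_0^\infty(c_1-y)\cdots(c_k-y)f(y)y^{a-1}\e^{-uy}\,\dd y.
\]
The integrand has finitely many zeros, all of even order, so the integral is nonzero for all $u>0$. By Rolle's theorem, each operator $\partial_u+c=\e^{-cu}\circ\partial_u\circ\e^{cu}$ lowers $Z$ by at most~$1$. Hence $Z(L)\le k$.
\end{proof}

\subsection{Gaussian integrals}

Fix an integer $0\le p\le d-1$, so that $d$ is among the numbers $p+1,\dots,p+d$. Set
\begin{equation}\label{X}
X_p:=d^d\prod_{p+1\le j\le p+d,\ j\ne d}\gamma_{j/d},
\end{equation}
where the $d-1$ factors are independent. All moments of $X_p$ are finite. Let $\xi$ be a complex Gaussian variable with density $\pi^{-1}\e^{-|\xi|^2}$, independent of $X_p$.

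\begin{Lemma}\label{gauss}
If $z\in\mathbb C$ is random with density $\frac1{\pi p!}|z|^{2p}\e^{-|z|^2}$, then $z^d$ has the same law as $\sqrt{X_p}\,\xi$.
\end{Lemma}

\begin{proof}
Both laws are rotation invariant, so it suffices to compare the squared moduli. The variables $|z|^2$ and $|\xi|^2$ are distributed as $\gamma_{p+1}$ and $\gamma_1$; thus $|\xi|^2$ supplies the factor $j=d$ left out of \eqref{X}. Since $\E\gamma_a^s=\Gamma(a+s)/\Gamma(a)$, the Gauss multiplication formula
\[
\Gamma(du)=(2\pi)^{\frac{1-d}2}d^{\,du-\frac12}\prod_{j=0}^{d-1}\Gamma\big(u+\tfrac jd\big)
\]
gives, for purely imaginary $s$,
\[
\E\big|z^d\big|^{2s}=\frac{\Gamma(p+1+ds)}{\Gamma(p+1)}
=d^{\,ds}\prod_{j=p+1}^{p+d}\frac{\Gamma\big(\frac jd+s\big)}{\Gamma\big(\frac jd\big)}
=\E\big(X_p|\xi|^2\big)^s.
\]
So the logarithms of the squared moduli have the same characteristic function, hence the same law.
\end{proof}

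\begin{Proposition}\label{formula}
Let $t\ge0$, let $R$ be a polynomial, and put $f(x):=R(-x)\e^{-tx}$. Then for every integer $\ell\ge0$,
\[
\frac1{\pi p!}\int_{\mathbb C}R\big(z^d\big)\overline z^{\,d\ell}|z|^{2p}\e^{-|z|^2+tz^d-t\overline z^d}\,|\dd z|^2
=(-1)^\ell\,\E\big[X_p^\ell f^{(\ell)}(tX_p)\big].
\]
\end{Proposition}

\begin{proof}
Fix $x>0$ and let $w=\sqrt x\,\xi$. For real $s$, $t$ we have the Gaussian integral $\E\,\e^{tw-s\overline w}=\e^{-tsx}$. Applying $R(\partial_t)$ gives $\E\big[R(w)\e^{tw-s\overline w}\big]=f(sx)$. Now apply $(-\partial_s)^\ell$ and set $s=t$:
\[
\E\big[R(w)\overline w^{\,\ell}\e^{tw-t\overline w}\big]=(-1)^\ell x^\ell f^{(\ell)}(tx).
\]
Average over $x$ with respect to the law of $X_p$. Fubini's theorem applies because $|\e^{tw-t\overline w}|=1$, and by Lemma~\ref{gauss} the left side becomes the required integral.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}

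Write $W=tz^d$. Rotating $z$, we may assume that $t\ge0$. Since $(z^j,z^k)_0=k!\,\delta_{jk}$, we may also assume that $t>0$. The substitutions $z\mapsto\overline z$ and $z\mapsto\e^{2\pi{\rm i}/d}z$ show that $(z^j,z^k)_W$ is real and that it vanishes unless $j\equiv k \pmod d$.

It is enough to find, for each $N\ge0$, a monic polynomial $P_N$ of degree $N$ with
\begin{equation}\label{goal}
\big(P_N,z^k\big)_W=0\quad\text{for }k<N,\qquad \big(P_N,z^N\big)_W>0.
\end{equation}
Indeed, the matrix of $(\,,\,)_W$ in the bases $(P_j)$ and $(z^k)$ of $F_NV$ is then triangular with positive diagonal, hence invertible. Moreover $\phi_+z^N=P_N$, so $\langle z^N,z^N\rangle_W=(P_N,z^N)_W>0$.

Write $N=p+dm$ with $0\le p\le d-1$. We look for $P_N=z^pR(z^d)$, where $R$ is a real polynomial of degree at most $m$. The equalities in \eqref{goal} reduce to
\[
\big(P_N,z^{p+d\ell}\big)_W=0,\qquad 0\le\ell<m.
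\]
These are $m$ homogeneous real linear equations in $m+1$ unknowns. Choose a solution $R\ne0$ with leading coefficient $1$, and set
\[
f(x):=R(-x)\e^{-tx},\qquad \Phi(s):=\E f(sX_p),\qquad x,s\ge0.
\]
The function $f$ and each of its derivatives are bounded on $[0,\infty)$. So $\Phi$ is continuous there and may be differentiated under the expectation, and Proposition~\ref{formula} says that
\begin{equation}\label{key}
\big(P_N,z^{p+d\ell}\big)_W=p!\,(-1)^\ell\,\Phi^{(\ell)}(t),\qquad \ell\ge0.
\end{equation}
Thus $\Phi$ vanishes at $t$ to order at least $m$. On the other hand, by \eqref{X}, $\Phi$ is obtained from $f(d^ds)$ by applying the averaging of Lemma~\ref{signs} $d-1$ times. Therefore
\[
m\le\operatorname{ord}_t\Phi\le Z(\Phi)\le Z(f)\le\deg R\le m,
\]
and equality holds throughout.

From $Z(f)=\deg R=m$ we see that $P_N$ is monic of degree $N$ and that all roots of $R$ are negative. Hence $\Phi(0)=R(0)>0$. From $\operatorname{ord}_t\Phi=Z(\Phi)=m$ we see that $\Phi(s)/(t-s)^m$ extends to a continuous function on $[0,\infty)$ with no zeros. It is positive at $s=0$, hence also at $s=t$, where its value is $(-1)^m\Phi^{(m)}(t)/m!$. By \eqref{key}, this means that $(P_N,z^N)_W>0$. So \eqref{goal} holds, and Theorem~\ref{t1} follows. \qed

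\begin{Remark}
The proof also locates the zeros of the biorthogonal polynomials. For $W\ne0$, all zeros of $\phi_+z^N$ lie on the $d$ rays where $W(z)\in(-\infty,0]$.
\end{Remark}

\section{Proof of Theorem \ref{t2}}\label{s3}

We prove the more general statement \cite[Theorem 3.2]{E}, with an explicit formula. Taking $\rho=1$ in it gives Theorem~\ref{t2}. Let $S\subset\mathbb C^n$ be the unit sphere and $\dd\omega$ its surface measure.

\begin{Theorem}
Let $\rho\ge0$ be a locally integrable function on $\mathbb C^n$ that is not almost everywhere zero. Suppose that there is an integer $\ell\le d-n$ with $\rho(\lambda z)=|\lambda|^{2\ell}\rho(z)$ for all $\lambda\in\mathbb C^\times$. Then, with $p:=n+\ell-1$,
\[
\int_{\mathbb C^n}\rho(z)\e^{-|z|^2+W(z)-\overline{W(z)}}\,|\dd z|^2
=\frac{p!}2\int_S\rho(\omega)\,\E\,\e^{-|W(\omega)|^2X_p}\,\dd\omega>0.
\]
\end{Theorem}

\begin{proof}
Integrability at the origin forces $n+\ell>0$, so $0\le p\le d-1$. Pass to polar coordinates and average over the rotations $\omega\mapsto\e^{{\rm i}\theta}\omega$. The left side becomes
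\[
\frac1{2\pi}\int_S\rho(\omega)\int_{\mathbb C}|\lambda|^{2p}\e^{-|\lambda|^2+W(\omega)\lambda^d-\overline{W(\omega)\lambda^d}}\,|\dd\lambda|^2\,\dd\omega.
\]
A rotation of $\lambda$ replaces $W(\omega)$ by $t:=|W(\omega)|$. By Proposition~\ref{formula}, with $R=1$ and no derivatives, the inner integral equals $\pi p!\,\E\,\e^{-t^2X_p}$, which is positive.
\end{proof}

\begin{thebibliography}{9}\itemsep=0pt

\bibitem{CDHM}
Clarkson P.A., Dzhamay A., Hone A.N.W., Mitchell B., Special solutions of a discrete Painlev\'e equation for quantum minimal surfaces, arXiv:2503.14436.

\bibitem{E}
Etingof P., On some special cases of Gaiotto's positivity conjecture, \emph{SIGMA} \textbf{20} (2024), 063, 8~pages, arXiv:2402.17174.

\bibitem{FH}
Felder G., Hoppe J., Orthogonal polynomials with complex densities and quantum minimal surfaces, \emph{SIGMA} \textbf{21} (2025), 103, arXiv:2504.06197.

\bibitem{G}
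Gaiotto D., Sphere quantization of Higgs and Coulomb branches and analytic symplectic duality, arXiv:2307.12396.

\bibitem{Go}
Gordon L., A stochastic approach to the gamma function, \emph{Amer. Math. Monthly} \textbf{101} (1994), 858--865.

\bibitem{H}
Hoppe J., Quantum states from minimal surfaces, arXiv:2502.18422.

\bibitem{PS}
P\'olya G., Szeg\H{o} G., Problems and theorems in analysis, Vol.~II, Springer, New York, 1976.

\bibitem{S}
Simon T., Total positivity of a Cauchy kernel, \emph{J. Approx. Theory} \textbf{184} (2014), 238--258, arXiv:1305.1173.

\bibitem{W}
Williams E.J., Some representations of stable random variables as products, \emph{Biometrika} \textbf{64} (1977), 167--169.

\end{thebibliography}

\end{document}
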